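# The Long Run of the Constrained-Efficient Aiyagari Economy: Golden-Rule Capital and Vanishing Ownership

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study a utilitarian planner who chooses every household's saving in the Aiyagari economy but can neither insure nor redistribute. Dávila, Hong, Krusell and Ríos-Rull (2012) found numerically that this planner may never reach a nondegenerate wealth distribution. I prove that this happens whenever earnings risk is small but positive, and I identify the limit. From any bounded initial distribution and along every optimum, capital converges to the golden rule, almost every household ends up with no wealth, and the capital stock is held by a vanishing share of the population. I obtain the limiting consumption of these owners in closed form. No form of convergence is assumed.

## 1. Introduction

How much should an economy save when its households cannot insure their earnings? Without risk, the answer goes back to Ramsey (1928): an impatient society stops at the modified golden rule, short of the golden rule of Phelps (1961). With uninsurable risk, Aiyagari (1994) showed that competitive households save more than that. Whether they save too much depends on the benchmark, and a natural one is a planner who faces the same missing markets. Dávila, Hong, Krusell and Ríos-Rull (2012), henceforth DHKR, formulated that planner's problem and derived its first-order condition. In their computations, some calibrations lead to a nondegenerate long-run distribution of wealth and others do not. To my knowledge, no theorem has established where the planner's optimum goes.

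The main contribution of this paper is to settle that question for small Markov earnings risk. Capital converges to the golden rule and the interest rate to zero. Almost every household is eventually left with no assets and consumes its wage forever. The population share of those who own capital tends to zero. The result covers every optimum and every bounded initial distribution, including exact equality. In particular, no constrained-efficient steady state with bounded wealth exists.

The question lies between two literatures. The first studies constrained inefficiency with incomplete markets, following Diamond (1967) and Geanakoplos and Polemarchakis (1986). Its lesson here is that saving raises wages and lowers returns, which helps households that live off their labor. The second studies the long run of individual saving, often by martingale methods as in Chamberlain and Wilson (2000). It takes the process for prices as given. The planner's prices, however, depend on a wealth distribution that need not settle down, and the planner's problem is not concave.

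Two ingredients make the analysis possible. The first is that the pecuniary externality enters every household's Euler equation through the same additive term. It therefore cancels when two households are compared, which gives estimates that hold along any optimal price path. The second is to follow a household until it next reaches the borrowing constraint. I show that this waiting time is uniformly bounded for a group of poor households that only ever gains members.

The argument has three stages. I first show that risk pushes the planner away from equality. I then show that inequality, once present, never disappears and eventually brings almost every household to the constraint. Finally, I rule out cycles in aggregate capital. I require relative risk aversion of at least one. The bound on risk is not explicit, and I do not claim that it covers DHKR's calibrations. I also prove that some such bound is necessary.

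**Related literature.** The problem, its Euler equation and the numerical discovery of a degenerate long run are due to DHKR. Existence of an optimum is studied by Shanker (2017); I include a short proof for the present setting. Nuño and Moll (2018) compute constrained optima with stochastic lifetimes, and Shanker and Wolf (2021) add labor supply. Wealth also concentrates in competitive models with unequal patience (Becker, 1980) or a preference for wealth (Michau, Ono and Schlegl, 2023). Here households have identical standard preferences, and concentration is chosen by a utilitarian planner. Straub and Werning (2020) show how misleading it can be to assume that a planning problem converges to an interior steady state. The scaling perturbation in Appendix A is the one Kamihigashi (2002) uses to derive transversality conditions.

Section 2 sets up the problem and characterizes optimal plans. Section 3 states the main theorem and the steps behind it. Section 4 considers larger risk, and Section 5 concludes.

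## 2. The constrained optimum and its properties

### 2.1 Preferences and technology

There is a unit mass of households with utility $u(c)=c^{1-\gamma}/(1-\gamma)$, or $\ln c$ if $\gamma=1$. A household's labor productivity is $e_t=1+\sigma\xi_t$. Output plus undepreciated capital is $f(K)=K^\alpha+(1-\delta)K$. Factor prices are competitive:
$$R_t=f'(K_t),\qquad w_t=f(K_t)-K_tf'(K_t).$$
The planner chooses $a_{t+1}$ as a function of the history $(a_0,\xi_0,\dots,\xi_t)$ to solve
$$\max\ \sum_{t\ge0}\beta^t\,E\,u(c_t)\quad\text{s.t.}\quad c_t+a_{t+1}=R_ta_t+w_te_t,\quad c_t,a_{t+1}\ge0,\quad K_t=Ea_t. \tag{1}$$
Expectations are also population averages. I call any solution an *optimum*.

**Assumption 1.** The parameters satisfy $\alpha,\beta,\sigma\in(0,1)$, $\delta\in(0,1]$ and $\gamma\ge1$. The process $\xi_t$ is a stationary mean-zero Markov chain on a finite subset of $[-1,1]$ with at least two points, and all its transition probabilities are at least $q>0$. Initial wealth $a_0\geq0$ is bounded, has positive mean, and is independent of later shocks given $\xi_0$.

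Define $K^*<K_g<\bar K$ by
$$\beta f'(K^*)=1,\qquad f'(K_g)=1,\qquad f(\bar K)=\bar K.$$
These are the modified golden rule, the golden rule and the largest sustainable capital stock. I write $m_t=u'(c_t)$, $\bar m_t=Em_t$, $\bar c_t=Ec_t$ and
$$D_{s,t}=\prod_{r=s+1}^t\beta R_r.$$

The *primitives* are $\alpha,\beta,\gamma,\delta$ and the chain $\xi$. The letters $b$ and $B$ denote small and large positive constants that depend only on the primitives and may change from line to line. A term $O(x)$ is at most $Bx$ in absolute value. "Small $\sigma$" means below a threshold that depends only on the primitives.

### 2.2 The optimal plan

**Proposition 1.** *An optimum exists. Along any optimum there are numbers $\Delta_t$ and adapted variables $\mu_t\ge0$, with $\mu_ta_{t+1}=0$, such that*
$$m_t=\beta R_{t+1}E_tm_{t+1}+\beta\Delta_{t+1}+\mu_t. \tag{2}$$
*There is a date $t_0$ from which $b\le K_t\le\bar K-b$ and*
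$$\bar m_t+E[m_ta_t]+E[m_ta_{t+1}]+|\Delta_t|\le B.$$
*For $\sigma>1/2$, the constants may also depend on $\sigma$.*

*Proof.* See Appendix A.

The number $\Delta_t$ is the social value of saving over and above its private value. The date $t_0$ depends on the optimum, but the bounds do not.

### 2.3 A characterization

I call a history $(a_0,\xi_0,\dots,\xi_t)$ a *node*, and a sequence of successive nodes a *path*. To compare two nodes or paths, I mark one with a tilde and write
$$g_t=m_t-\tilde m_t,\qquad d_t=c_t-\tilde c_t,\qquad h_t=a_t-\tilde a_t.$$
Consumption inequality is measured by $I_t=E|g_td_t|=-2\operatorname{Cov}(m_t,c_t)$, where the two households are drawn independently. I also set $\eta_t=|\Delta_t|+\sigma^2$.

**Proposition 2.** *Let $\sigma$ be small and $t\ge t_0$. Then $c_t\ge b$ and*
$$\Delta_t=|f''(K_t)|\,E[m_t(K_te_t-a_t)]. \tag{3}$$
*For two nodes with the same $\xi_t$, both $d_t$ and $h_{t+1}$ weakly share the sign of $h_t$. For any two nodes at date $t$,*
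$$g_th_{t+1}\le B\sigma^2. \tag{4}$$
*Furthermore,*
$$|m_{t+1}-E_tm_{t+1}|\le B\sigma,\qquad \Delta_t\ge bI_t-B\sigma^2, \tag{5}$$
$$|\bar m_t-\beta R_{t+1}\bar m_{t+1}|\le B(\eta_t+\eta_{t+1}), \tag{6}$$
$$D_{s,t}\le B\exp\Big(B\sigma^2(t-s)-b\sum_{r=s+1}^t\Delta_r^+\Big)\qquad(t_0\le s\le t). \tag{7}$$

*Proof.* See Appendix B.

Equations (2) and (3) together are DHKR's first-order condition. The second inequality in (5) drives the results: up to a term of order $\sigma^2$, consumption inequality gives the planner a reason to save more.

## 3. Capital and wealth in the long run

Let $w_g=(1-\alpha)K_g^\alpha$ and $\chi=(1-\alpha)\delta$, and define
$$\hat c=w_g\left[\frac{1-\beta+\beta\chi}{\beta\chi\,E e_t^{1-\gamma}}\right]^{1/\gamma}.$$

**Theorem 1.** *Under Assumption 1, there is $\sigma_0>0$, depending only on the primitives, such that for $0<\sigma<\sigma_0$ every optimum has the following properties.*

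1. *Capital converges to the golden rule: $K_t\to K_g$ and $R_t\to1$.*
2. *Almost surely, $a_t=0$ and $c_t=w_te_t$ for all large $t$. In particular, $P(a_t>0)\to0$.*
3. *Owners of capital consume $\hat c$ in the limit, in the sense that $E[a_t|c_t-\hat c|]\to0$. Moreover, $\limsup_t\operatorname{ess\,sup}c_t\le\hat c$.*

*Proof.* See Appendix E, which builds on Propositions 3 and 4 below.

**Corollary 1.** *For $0<\sigma<\sigma_0$, the Gini coefficient of wealth tends to one, and no optimum has a stationary wealth distribution.*

*Proof.* The Gini coefficient is at least $1-P(a_t>0)$. A stationary distribution would have $P(a_t>0)=0$, which contradicts $K_0>0$. ∎

In the limit, owners reinvest all of their return, which raises wages until the net return is zero. The discount factor has no effect on the limiting capital stock. For $\alpha=0.36$, $\beta=0.96$ and $\delta=0.08$, that stock is about $1.9K^*$. With logarithmic utility, the owners consume only about $1.8$ times the wage.

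### 3.1 An egalitarian benchmark

Without risk and with equal initial wealth, the planner can implement the Ramsey path, and capital converges to $K^*$. Let $c^*=f(K^*)-K^*$, $m^*=u'(c^*)$ and $w^*=f(K^*)-K^*/\beta$, so that $w^*<c^*$. The next result shows that any amount of risk makes this state transitory. Let $L=\lceil 2\ln\sigma/\ln\beta\rceil$.

**Proposition 3.** *Let $\sigma$ be small and consider dates from $t_0$ on.*

*(a) For each $\varepsilon'>0$ there are $\varepsilon\in(0,\varepsilon']$ and $n$, depending only on $\varepsilon'$ and the primitives, with the following property. If $\sigma\le\varepsilon$ and $\Delta_r\le\varepsilon$ on $[t-n,t+n]$, then $|K_t-K^*|+E|c_t-c^*|\le\varepsilon'$.*

*(b) There is $\varepsilon_0>0$, depending only on the primitives, such that if $\Delta_r\le\varepsilon_0$ on $[s,s']$, then*
$$\Delta_t\ge b\sigma^2(t-s)-B\sigma^2\qquad\text{for } s\le t\le s'-2L.$$
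*In particular, $s'-s\le B\sigma^{-2}$.*

*(c) Consumption is uniformly bounded: $c_t\le B$.*

*Proof.* See Appendix C.

Part (a) says that the externality can stay small only near the Ramsey steady state. Part (b) says that risk then makes it grow. Part (c) follows because the externality is bound to return, so the planner never lets the rich consume their fortunes.

### 3.2 Inequality and the borrowing constraint

**Proposition 4.** *Let $\sigma$ be small. There are constants $p>0$ and $N$, depending only on the primitives, and dates $t_0\le s_0<s_1<\cdots$ at most $N$ apart, such that the events $W_k=\{a_{s_k}\le K_{s_k}-p\}$ have the following properties.*

*(a) $P(W_0)\ge p$, $W_k\subset W_{k+1}$, and $a_{s_{k+1}}\le B\sigma$ on $W_k$.*

*(b) For $t\ge s_1$, the series $\lambda_t=\sum_{j>t}\beta\Delta_jD_{t,j-1}$ converges and $\lambda_t\ge b$. The variable $z_t=m_t-\lambda_t$ satisfies $0\le z_t\le\omega(a_t)$ and $Ez_t\ge b$. Here $\omega$ depends only on the primitives and tends to zero at infinity.*

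*(c) $P(\bigcup_kW_k)=1$.*

*Proof.* See Appendix D.

The number $\lambda_t$ is the social value of a unit of wealth that is never consumed, so consumption is capped at $\lambda_t^{-1/\gamma}$. A household that stayed rich forever would consume nearly this cap regardless of its luck. It could not then absorb its earnings shocks, which is why almost everyone eventually becomes poor.

## 4. Extension: larger risk

The conclusion of Theorem 1 cannot hold for all levels of risk.

**Proposition 5.** *Let $\sigma\in(0,1)$, and suppose that $\beta E[(e_{t+1}/e_t)^{-\gamma}\mid\xi_t=i]>1$ for some state $i$. Then no optimum has both $K_t\to K_g$ and $P(a_t>0)\to0$.*

*Proof.* See Appendix F.

Under this condition, a household with high earnings and no assets wants to save even at a zero interest rate. The proposition leaves open a golden-rule limit in which most households keep a small buffer stock. I do not establish such a limit.

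## 5. Conclusion

I have characterized the long run of the constrained-efficient Aiyagari economy with small earnings risk. The planner never reaches a stationary distribution that holds the capital stock. Capital converges to the golden rule, and its ownership passes to a vanishing group whose consumption stays bounded. The long run is therefore discontinuous in risk: starting from equality, it is the modified golden rule at $\sigma=0$ and the golden rule for every small $\sigma>0$. The speed of concentration and the long run under large risk remain open.

## Appendix A. Proof of Proposition 1

**Existence.** Since $\bar c_t+K_{t+1}=f(K_t)$, capital is bounded and $Eu(c_t)\le u(f(K_t))$. The *half rule*, under which everyone consumes half of cash on hand, gives $c_t\ge bK_t^\alpha$ and $K_{t+1}\ge K_t^\alpha/2$. Its welfare is therefore finite.

Along a maximizing sequence, each $K_t$ stays away from zero because $u(0)=-\infty$. By induction on (1), each $a_t$ is then uniformly bounded. Take weak $L^2$ limits along a diagonal subsequence. Prices converge, so the limit is feasible. It is optimal by concavity of $u$ and Fatou's lemma. In any optimum, $K_t>0$, $c_t>0$, and $a_t$ is bounded for each $t$.

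**Euler equation.** Let $X=m_t-\beta R_{t+1}E_tm_{t+1}$. Raise $a_{t+1}$ on one date-$t$ event and lower it on another, keeping its mean and all later saving fixed. Prices do not change. Small changes are feasible if $c_t$ and its successors are bounded away from zero on both events, and $a_{t+1}$ is bounded away from zero on the second. Exhausting such events gives
$$\operatorname{ess\,sup}_{\{a_{t+1}>0\}}X\le\operatorname{ess\,inf}X.$$
This is (2), with $\beta\Delta_{t+1}=\operatorname{ess\,inf}X$.

**Lower bound on capital.** Take $t$ so late that capital remains below $2\bar K$. The continuation of an optimum is optimal. Starting from $K\le2\bar K$, capital after $j$ periods is at least $bK^{\alpha^j}$ under the half rule and at most $BK^{\alpha^j}$ under any plan. Let $V_t=\sum_j\beta^jEc_{t+j}^{1-\gamma}$. Under both the optimum and the half rule:

- if $\gamma=1$, continuation welfare is $\frac{\alpha}{1-\alpha\beta}\ln K_t+O(1)$;
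- if $\gamma>1$, then $bK_t^{-\nu}\le V_t\le BK_t^{-\nu}$, where $\nu=\alpha(\gamma-1)$.

Consider cutting date-$t$ consumption by a fraction $x\le1/2$, saving the difference, and following the half rule afterwards. Next period's capital is then at least $xK_t^\alpha$, and welfare cannot rise. For $\gamma=1$, taking $x=1/2$ gives $K_{t+1}\ge bK_t^\alpha$. For $\gamma>1$, the comparison gives
$$bK_{t+1}^{-\nu}\le BxK_t^{-\nu}+B(xK_t^\alpha)^{-\nu},$$
and I take $x=bK_t^{(1-\alpha)/2}$. In both cases $K_{t+1}\ge bK_t^\theta$ for some $\theta\in(0,1)$ that depends only on the primitives. Hence eventually $K_t\ge b$ and $V_t\le B$.

**Remaining bounds.** Multiply every $a_r$ with $r>t$ by $x<1$. The return rises and the wage is multiplied by $x^\alpha\ge x$, so consumption at each $r>t$ is at least $xc_r$. Date-$t$ consumption rises by $(1-x)a_{t+1}$. Letting $x\uparrow1$, monotone convergence gives $E[m_ta_{t+1}]\le\beta V_{t+1}\le B$.

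Since $m_t(R_ta_t+w_te_t)=c_t^{1-\gamma}+m_ta_{t+1}$, both $\bar m_t$ and $E[m_ta_t]$ are at most $B$. Jensen's inequality gives $\bar c_t\ge b$. Thus $K_{t+1}\le f(K_t)-b$, and eventually $K_t\le\bar K-b$. Finally, multiplying (2) by $a_{t+1}$ gives
$$E[m_ta_{t+1}]=\beta R_{t+1}E[m_{t+1}a_{t+1}]+\beta\Delta_{t+1}K_{t+1}, \tag{8}$$
which bounds $|\Delta_{t+1}|$. ∎

## Appendix B. Proof of Proposition 2

The sum $\sum_{r\ge t_0}\beta^rE[m_ra_{r+1}]$ is finite. After discarding a null set of initial conditions, (2) and $\beta^rE_t[m_ra_{r+1}]\to0$ therefore hold at every node. I increase $t_0$ by one where needed.

**Comparing two households.** Take two nodes at date $t$. Give them independent future shocks, or identical ones if their current states agree. Subtracting their Euler equations eliminates $\Delta$. Since $(\mu_r-\tilde\mu_r)h_{r+1}\le0$, the budget constraints give
$$g_rh_{r+1}\le\beta E_r\big[g_{r+1}\big(h_{r+2}+d_{r+1}-w_{r+1}(e_{r+1}-\tilde e_{r+1})\big)\big].$$
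Also $g_rh_{r+1}\le m_ra_{r+1}+\tilde m_r\tilde a_{r+1}$. Iterating yields
$$g_th_{t+1}\le\limsup_{n\to\infty}\sum_{r=t+1}^{n}\beta^{r-t}E_t\big[g_rd_r-g_rw_r(e_r-\tilde e_r)\big]. \tag{9}$$
We always have $g_rd_r\le0$. With identical shocks, (9) therefore gives $d_th_{t+1}\ge0$. As $R_th_t=d_t+h_{t+1}$, the sign claim follows.

**Lower bound on consumption.** Write the bound of Proposition 1 as $K_t\le\bar K-b_0$. A household with large $m_r$ saves, so by (2) some successor has $m_{r+1}\ge(m_r-B)/B$. Fix $n$ and a small $\varepsilon$. If $m_t$ is large enough in terms of $n$ and $\varepsilon$, some path from that node has $c_r\le\varepsilon$ for $t\le r\le t+n$.

Concavity of $f$ gives $R_ra+w_r\ge f(a)$. Along this path, therefore, $a_{t+1}\ge b$ and
$$a_{r+1}\ge f(a_r)-B\sigma-\varepsilon.$$
Iterates of $f$ converge to $\bar K$. Choosing first $n$ large and then $\sigma$ and $\varepsilon$ small makes $a_{t+n}\ge\bar K-b_0/2$.

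By Markov's inequality, a mass at least $b$ is poorer than this household at $t+n$. A fraction at least $q$ of them share its state, and they consume at most $\varepsilon$ by the sign claim. Thus $\bar m_{t+n}\ge b\varepsilon^{-\gamma}$, which is impossible for small $\varepsilon$. Hence $m_t\le B$ and $|g_t|\le B|d_t|$.

**Formula for $\Delta$.** Assets are bounded at each date and consumption is bounded below. It is therefore feasible to multiply $a_{t+1}$ by any factor near one while keeping later saving fixed. The first-order condition is
$$E[m_ta_{t+1}]=\beta E\big[m_{t+1}\big(R_{t+1}a_{t+1}+f''(K_{t+1})K_{t+1}(a_{t+1}-K_{t+1}e_{t+1})\big)\big].$$
Comparison with (8) gives (3).

**Estimates.** Each bracket in (9) is at most $-bg_r^2+B\sigma|g_r|\le B\sigma^2$, which proves (4). The budget constraints then give
$$R_tg_th_t\le B\sigma^2-\tfrac12|g_td_t|. \tag{10}$$
Two successors of one node have $h_t=0$, and hence $|g_t|\le B\sigma$. This is the first part of (5).

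Averaging (10) over independent pairs gives $\operatorname{Cov}(m_t,a_t)\le B\sigma^2-bI_t$. Also $|\operatorname{Cov}(m_t,e_t)|\le B\sigma\sqrt{I_t}$. Since (3) reads
$$\Delta_t=|f''(K_t)|\,[K_t\operatorname{Cov}(m_t,e_t)-\operatorname{Cov}(m_t,a_t)],$$
the second part of (5) follows.

Consequently, the covariances of $m_t$ with $c_t$, $e_t$ and $a_t$ are all $O(\eta_t)$. By the budget constraint, so is its covariance with $a_{t+1}$. Substituting into (8) gives (6).

Finally, (2) gives $\beta R_{t+1}\bar m_{t+1}/\bar m_t\le1-\beta\Delta_{t+1}/\bar m_t$. Taking products, with $b\le\bar m_t\le B$ and $\Delta_t\geq-B\sigma^2$, proves (7). ∎

For later use, (2) and (5) imply that along every path
$$m_t=\beta R_{t+1}m_{t+1}+\beta\Delta_{t+1}+\mu_t+O(\sigma). \tag{11}$$

## Appendix C. Proof of Proposition 3

### C.1 Part (a)

Let $c^\circ\in[b,B]$ be a median of $c_t$. An independent draw lies on the other side of $c^\circ$ with probability at least one half, so
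$$E\big[|m_t-u'(c^\circ)|\,|c_t-c^\circ|\big]\le2I_t.$$
It follows that $E|c_t-c^\circ|\le B(\sqrt{I_t}+I_t)$.

Suppose (a) fails, and take a sequence of counterexamples with $\varepsilon\to0$ and $n\to\infty$. Shift time and pass to a subsequence. By (5), (6) and the last estimate, the limit is a two-sided sequence, bounded above and away from zero, with
$$\bar c_t=f(K_t)-K_{t+1},\qquad u'(\bar c_t)=\beta f'(K_{t+1})u'(\bar c_{t+1}).$$
It suffices to show that every such sequence has $K_t\equiv K^*$. After a further shift and limit, the supremum of $K_t$ is attained at $t=1$. Then $\bar c_0\le\bar c_1$, so $\beta f'(K_1)\ge1$ and $\sup K_t\le K^*$. Symmetrically, $\inf K_t\ge K^*$.

### C.2 Part (b)

Fix $\rho>0$ with $u'(w^*)\ge(1+5\rho)m^*$. Take $\varepsilon'$ small, with $\varepsilon$ and $n$ as in (a). Until $\varepsilon'$ is fixed in Step 4, the constants $b,B$ do not depend on it, and $\sigma$ is small relative to it.

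Suppose $\Delta_r\le\varepsilon$ on $[s,s']$, and call the dates in $[s+n,s'-n]$ *calm*. At calm dates,
$$E|m_r-m^*|\le B\varepsilon',\qquad|\beta R_r-1|\le B\varepsilon',\qquad\beta^{-3/4}\le R_r\le\beta^{-5/4}.$$
A household with $a_r=0$ consumes at most $(1+\sigma)w_r$, so at a calm date
$$a_r=0\ \Longrightarrow\ m_r\ge(1+4\rho)\max\{m^*,\bar m_r\}. \tag{12}$$

**Step 1: a measure of dispersion.** Let $\varphi$ be even, $C^2$ and nondecreasing on $[0,\infty)$. Let it equal $x^2$ on $[0,\rho]$ and be constant on $[2\rho,\infty)$. Define
$$\Phi_t=\min_\theta E\varphi(m_t/\bar m_t-\theta),\qquad v_t=E\operatorname{Var}_t(m_{t+1}).$$
Then $0\le\Phi_t\le BI_t$. I claim that for calm $t$ and $t+1$,
$$\Phi_{t+1}-\Phi_t\ge bv_t-B\sqrt{\varepsilon'}\sigma^2. \tag{13}$$

Let $\theta$ attain $\Phi_{t+1}$, and put $y=m_{t+1}/\bar m_{t+1}-\theta$ and $\hat y=E_ty$. Since $\varphi(1-\theta)\le\Phi_{t+1}+B\varepsilon'\le B\varepsilon'$, both $|\theta-1|$ and $E|y|$ are at most $B\sqrt{\varepsilon'}$.

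Let $k=\beta R_{t+1}\bar m_{t+1}/\bar m_t$. By (2) and (5), $k\le1+B\sigma^2$, and calmness gives $k\ge2/3$. Equation (2) reads
$$m_t/\bar m_t-(k\theta+\beta\Delta_{t+1}/\bar m_t)=k\hat y+\mu_t/\bar m_t.$$
If $\mu_t>0$, then (12) gives $k\hat y\ge2\rho$, where $\varphi$ is constant. Therefore
$$\Phi_t\le E\varphi(k\hat y)\le E\varphi(\hat y)+B\sigma^2E|y|.$$

By (5), $|y-\hat y|\le B\sigma$. When $|\hat y|\le\rho/2$, we thus have $E_t\varphi(y)=\varphi(\hat y)+\operatorname{Var}_ty$. Otherwise the same identity holds with an error $O(\sigma^2)$, and this case has probability at most $2E|y|/\rho$. This proves (13).

**Step 2: consumption rarely becomes large.** Let $T=t+2+L$, with all dates in $[t,T]$ calm. I claim that
$$P(m_r<m^*/2\text{ for some }r\in[t,T])\le B\varepsilon'. \tag{14}$$
Let $M_r=m^*+O(\varepsilon')$ be the largest median of $m_r$, and put $\Psi_r(x)=(x-\beta\Delta_{r+1})/(\beta R_{r+1})$.

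Every household with $m_r\ge M_r$ has $m_{r+1}\ge\Psi_r(M_r)-B\sigma$. This follows from (11) if $\mu_r=0$ and from (12) otherwise. Hence $M_{r+1}\ge\Psi_r(M_r)-B\sigma$. On the other hand, (11) gives $m_{r+1}\le\Psi_r(m_r)+B\sigma$ on every path. Thus
$$M_{r+1}-m_{r+1}\ge\frac{M_r-m_r}{\beta R_{r+1}}-B\sigma.$$
Iterate this up to $T$. By (7), $D_{r,T}\le B$, and the accumulated error is at most $B\sigma\beta^{-L/4}\le B\sqrt\sigma$. So $m_r<m^*/2$ implies $M_T-m_T\ge b$, an event of probability at most $B\varepsilon'$.

**Step 3: earnings shocks move marginal utility.** With $t$ and $T$ as in Step 2, I claim that
$$v_t+v_{t+1}\ge b\sigma^2. \tag{15}$$
From a date-$t$ node, consider two branches. The first has the highest value of $\xi_{t+1}$ and the second has the lowest. Both have the same fixed value of $\xi_{t+2}$, and identical shocks afterwards. Call the node *good* if:

- $|c-c^*|\le(c^*-w^*)/2$ at dates $t+1$ and $t+2$ on both branches;
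- conditional on the first branch, the event in (14) has probability at most $1/2$;
- conditional on the first branch, the mean of $a_T$ is at most $4\bar K/q^2$.

Each branch has conditional probability at least $q^2$. By calmness, (14) and Markov's inequality, good nodes have mass at least one half.

At a good node, $h_{t+2}\ge b\sigma-|d_{t+1}|\geq b\sigma-B|g_{t+1}|$. So either $|g_{t+1}|\ge b\sigma$ or $h_{t+2}\ge b\sigma$. Consider the second case. By Proposition 2, $h_r\geq0$, $d_r\ge0$ and $g_r\le0$ for all $r\ge t+2$. Moreover,
$$|g_r|\ge\beta R_{r+1}E_r|g_{r+1}|.$$
Indeed, this follows from (2) if the richer household saves. If it does not save, neither household does, and $g_{r+1}=0$.

Let $\Pi_r=R_{t+3}\cdots R_r$, with $\Pi_{t+2}=1$. The quantity $R_rh_r/\Pi_r$ falls by $d_r/\Pi_r\ge0$ each period. Let $\tau$ be the first date from $t+2$ on at which the richer household has $m_r<m^*/2$, capped at $T$. Before $\tau$ we have $d_r\le B|g_r|$. Taking expectations conditional on the branches,
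$$R_{t+2}h_{t+2}\le B|g_{t+2}|\sum_{r=t+2}^{T-1}\frac1{\Pi_rD_{t+2,r}}+\frac12R_{t+2}h_{t+2}+\frac B{\Pi_T}.$$
The sum is at most $B$, because $\beta R_r^2\ge\beta^{-1/2}$. Also $1/\Pi_T\le\sigma^{3/2}$. Hence $|g_{t+2}|\ge b\sigma$.

On both branches, consumption at $t+2$ exceeds earnings, so $\mu_{t+1}=0$. By (2),
$$|g_{t+2}|\le B|g_{t+1}|+|\iota|+|\tilde\iota|,$$
where $\iota$ and $\tilde\iota$ are the values of $m_{t+2}-E_{t+1}m_{t+2}$ on the two branches. In either case, then, $g_{t+1}^2+\iota^2+\tilde\iota^2\ge b\sigma^2$. Since transition probabilities are at least $q$, averaging over good nodes proves (15).

**Step 4: conclusion.** Fix $\varepsilon'$ so small that (13) and (15) give $\Phi_{t+2}-\Phi_t\ge b\sigma^2$, and set $\varepsilon_0=\varepsilon$. Summing yields $\Phi_t\ge b\sigma^2(t-s)-B\sigma^2$ for $s\le t\le s'-2L$. By (5), $\Delta_t\ge b\Phi_t-B\sigma^2$. This proves (b).

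### C.3 Part (c)

Fix $s\ge t_0$, and let $T$ be the first date after $s$ with $\Delta_T>\varepsilon_0$. By (b), $T-s\le B\sigma^{-2}$. Hence (7) gives $D_{s,t}\le B$ for $t\le T$. Put
$$F=\sum_{t=s+1}^T\eta_tD_{s,t-1}.$$
By (b), $\Delta_t\ge\eta_t/2$ at all but $BL$ of these dates. At the others, $\Delta_t\ge\eta_t/2-B\sigma^2$. Iterating (2) gives
$$m_s\ge\sum_{t=s+1}^T\beta\Delta_tD_{s,t-1}\ge\beta F/2-BL\sigma^2.$$
Summing (6) with weights $D_{s,t}$ gives
$$b\le D_{s,s+1}\bar m_{s+1}\le BD_{s,T}+BF.$$
The last term of $F$ gives $\varepsilon_0D_{s,T}\le BF$. Thus $F\ge b$, and so $m_s\ge b$ for small $\sigma$. ∎

## Appendix D. Proof of Proposition 4

Consumption now lies in $[b,B]$, so $b|d_t|\le|g_t|\le B|d_t|$. Inequality (4) becomes $d_th_{t+1}\ge-B\sigma^2$. If $d_t$ and $h_{t+1}$ have opposite signs, one of them is therefore $O(\sigma)$. Taking positive and negative parts in $R_th_t=h_{t+1}+d_t+O(\sigma)$ gives, for any two paths,
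$$R_th_t^\pm=h_{t+1}^\pm+d_t^\pm+O(\sigma). \tag{16}$$

### D.1 Returning to the constraint

**Lemma 1.** *For each $p>0$ there is $N$ such that the following holds for $\sigma$ small in terms of $p$. If $s\ge t_0$ and $W=\{a_s\le K_s-p\}$ has probability at least $p$, then at some date $s'\in(s,s+N]$ we have $a_{s'}\le B^N\sigma$ on $W$.*

*Proof.* Choose a node in $W$ whose wealth is within $\sigma$ of the essential supremum on $W$, and continue it along any path $A$. By (16), at date $s+j$ the wealth and consumption of members of $W$ exceed those on $A$ by at most $B^{j+1}\sigma$. It suffices to show that $A$ reaches zero wealth within $N$ periods.

Suppose not. Then there are counterexamples with $\sigma\to0$ in which $A$ has positive wealth for ever longer stretches. Shift $s$ to $0$ and define
$$H_t^\pm=E(a_t-a_t^A)^\pm,\qquad X_t^\pm=E(c_t-c_t^A)^\pm,$$
$$Z_t=E(m_t^A-m_t)^+,\qquad G_t=\operatorname{ess\,sup}(m_t^A-m_t)^+.$$
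Pass to a subsequence along which these numbers, together with $K_t$, $\Delta_t$ and $m^A_t$, converge for every $t$. The limits have four properties.

(i) By (16), $R_tH_t^\pm=H_{t+1}^\pm+X_t^\pm$. Also $H_0^+\ge p$ and $H_t^+\le\bar K$.

(ii) By (5) and (11), $\Delta_t\ge0$ and
$$D_{0,t+1}m_{t+1}^A=D_{0,t}m_t^A\,(1-\beta\Delta_{t+1}/m_t^A).$$
The last factor is at least $b$. Thus $D_{0,t}$ is bounded, and it tends to zero exactly when $\sum\Delta_t=\infty$.

(iii) Since $\mu^A=0$, (11) shows that $D_{0,t}Z_t$ and $D_{0,t}G_t$ are nondecreasing.

(iv) We have $bpZ_t^2\le\Delta_t\le B(X_t^-+G_t)$. The lower bound follows from (5) by restricting one of the two draws in $I_t$ to $W$. The upper bound follows from (3), written as $\Delta_t=|f''(K_t)|E[(m_t-m_t^A)(K_te_t-a_t)]$.

If $\sum\Delta_t=\infty$, then $D_{0,t}\to0$. If $\sum\Delta_t<\infty$, then $Z_t\to0$ by (iv). Either way $D_{0,t}Z_t\to0$, so (iii) gives $Z_t\equiv0$. Hence $X_t^+\equiv0$, and (i) shows that the products $R_0\cdots R_t$ are bounded.

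It follows that $D_{0,t}\to0$. Thus $\sum\Delta_t=\infty$ by (ii), and $G_t\equiv0$ by (iii). But (i) also gives
$$\sum_t\frac{X_t^-}{R_0\cdots R_t}\le H_0^-,$$
so $\sum X_t^-<\infty$. By (iv), $\sum\Delta_t<\infty$, a contradiction. ∎

### D.2 Part (a)

By Proposition 3(b), some $s_0\ge t_0$ has $\Delta_{s_0}>\varepsilon_0$. By (3), $\Delta_t\le B(E|a_t-K_t|+\sigma)$, so $E(K_{s_0}-a_{s_0})^+\ge b$. Since $(K_t-a_t)^+\le\bar K$, we get $P(W_0)\ge p$ for some $p$ that depends only on the primitives. Take $p$ below half the lower bound on capital.

Lemma 1 provides $s_1$. For small $\sigma$, it also gives $W_0\subset W_1$, so the lemma applies again. Induction proves (a).

I record one consequence. Suppose a household has $a_j=0$ at some $j\in(s_k,s_{k+1}]$. Comparing it with a member of $W_k$ through (16) shows that it belongs to $W_{k+1}$.

### D.3 Part (b)

At each date $s_{k+1}$, a mass at least $p$ consumes at most $w_{s_{k+1}}+B\sigma$. Since $w^*<c^*$, this contradicts the conclusion of Proposition 3(a) for a suitably small fixed $\varepsilon'$. Hence, from $s_1$ on, every interval of length $B$ contains a date with $\Delta_t\ge b$. For small $\sigma$, (7) then gives
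$$D_{s,t}\le B\exp(-b(t-s)).$$
So $\lambda_t$ is well defined. It is at least $b$, because its negative terms sum to $O(\sigma^2)$. Iterating (2),
$$z_t=E_t\sum_{j\ge t}D_{t,j}\mu_j\ge0,\qquad z_t=\beta R_{t+1}E_tz_{t+1}+\mu_t. \tag{17}$$
We have $\mu_j\le B$ and $a_{j+1}\ge ba_j-B$. A sufficiently rich household therefore cannot be constrained within any given number of periods, and (17) gives the function $\omega$.

Since $E(K_te_t-a_t)=0$, (3) can be written as
$$\Delta_t=|f''(K_t)|E[z_t(K_te_t-a_t)]\le BEz_t. \tag{18}$$
So $Ez_t\ge b$ at some date in every interval of length $B$. By (17), the bound extends to all dates.

### D.4 Part (c)

Suppose the event $\mathcal E=(\bigcup_kW_k)^c$ has positive probability. On $\mathcal E$, wealth is never zero after $s_0$, so (17) gives $z_t\le B(1-P_t(\mathcal E))$. By Lévy's zero–one law, $z_t\to0$ almost surely on $\mathcal E$. Equivalently, $c_t-\hat c_t\to0$ there, where $\hat c_t=\lambda_t^{-1/\gamma}$. Part (b) gives $\hat c_t-\bar c_t\ge b$.

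For a path in $\mathcal E$, let $H_t\le a_t$ be the average of $(a_t-\tilde a_t)^+$ over the population $\tilde a_t$. For large $t$, (16) gives
$$R_tH_t\ge H_{t+1}+(c_t-\bar c_t)-B\sigma\ge H_{t+1}+b.$$
Therefore $a_t\ge bS_t$, where
$$S_t=\sum_{j\ge0}\frac1{R_t\cdots R_{t+j}}.$$
On an event of positive probability, this holds for all $t$ beyond a fixed date $t_1$. As $Ea_t\le\bar K$, it follows that $S=\sup_{t\ge t_1}S_t<\infty$.

Consequently, $\sum_jEa_{t+j+1}/(R_t\cdots R_{t+j})$ is finite. Discounted wealth thus tends to zero, and almost surely
$$a_t=\sum_{j\ge0}\frac{c_{t+j}-w_{t+j}e_{t+j}}{R_t\cdots R_{t+j}}\qquad\text{for all }t\ge t_1. \tag{19}$$

Fix $\varepsilon>0$. For some $t_2\geq t_1$, there is an event $\mathcal E'$ of positive probability on which (19) holds and $|c_r-\hat c_r|\le\varepsilon$ for all $r\ge t_2$. By Lévy's law again, some node at a date $t-1\ge t_2$ gives $\mathcal E'$ conditional probability above $1-q^2$.

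Both the highest and the lowest value of $\xi_t$ have conditional probability at least $q$. The law of later shocks after the lowest value dominates $q$ times their law after the highest. So $\mathcal E'$ contains two paths through this node that differ only in $\xi_t$; otherwise its complement would have conditional probability at least $q^2$.

These paths have the same $a_t$. Subtracting (19) for them gives $b\sigma\le2\varepsilon S$. As $\varepsilon$ is arbitrary, this is a contradiction. ∎

## Appendix E. Proof of Theorem 1

For $s_{k+1}\le t<s_{k+2}$, call the members of $W_k$ *workers*. By Proposition 4, a worker stays a worker, and the mass $\pi_t$ of non-workers tends to zero. By (16), any two workers' wealth and consumption differ by $O(\sigma)$.

Let $\Gamma(K)=Kf'(K)$. This function is increasing, lies above the diagonal on $(0,K_g)$, and lies below it beyond $K_g$.

### E.1 A limit economy

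I claim that for small $\sigma$, all workers have $\mu_t>0$ at all sufficiently late dates. Suppose not. Take optima with $\sigma_k\to0$, and dates $t_k$ at which some worker has $\mu=0$. Choose $t_k$ so late that $\pi_t\le1/k$ for $t\ge t_k-k$. Follow one path that is a worker from $t_k-k$ on. Shift $t_k$ to $0$ and pass to a subsequential limit.

This gives bounded two-sided sequences $K_t,a_t,c_t,z_t,\mu_t$, with $K_t,c_t,z_t\ge b$ and $\mu_t\geq 0$. By (11) and the closeness of workers, $\mu_0=0$. Put
$$\kappa_t=K_t-a_t\ge0,\qquad\psi_t=|f''(K_t)|\kappa_t.$$
Non-workers' consumption vanishes in the aggregate, because individual consumption is bounded. Their contribution to $E[z_ta_t]$ vanishes too: for every $x$, it is at most $Bx\pi_t+\bar K\sup_{a\ge x}\omega(a)$. Hence (18) gives $\Delta_t\to\psi_tz_t$. The limit satisfies
$$c_t=f(K_t)-K_{t+1},\qquad\kappa_{t+1}=R_t\kappa_t,\qquad\mu_ta_{t+1}=0,$$
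$$m_t=\beta R_{t+1}m_{t+1}+\beta\psi_{t+1}z_{t+1}+\mu_t,\qquad z_t=\beta R_{t+1}z_{t+1}+\mu_t. \tag{20}$$
In addition, $a_t=0$ at least once in every $N$ consecutive dates. All these properties survive time shifts and pointwise limits.

### E.2 The limit economy is at the golden rule

Since $\kappa_{t+1}\le\Gamma(\kappa_t)$, we have $\sup\kappa_t\le K_g$. Also $\inf\kappa_t>0$, because $\kappa_t=K_t$ at least once every $N$ dates.

Suppose that $\sup K_t>K_g$. After a shift and a limit, the supremum is attained at $t=1$. Then $a_1>0$, $K_2\le K_1$ and $c_0\le c_1$. I show that
$$a_r>0,\quad K_{r+1}\le K_r,\quad c_{r-1}\le c_r\quad\Longrightarrow\quad c_r\le c_{r+1}. \tag{21}$$

Suppose instead that $m_{r+1}>m_r$. Then (20) gives $\beta R_r\le\beta R_{r+1}<1$. Since $K|f''(K)|\le f'(K)$, we also have $\beta\psi_r<1$. The ratio
$$\frac{|f''(K)|}{f'(K)}=\frac{\alpha(1-\alpha)}{\alpha K+(1-\delta)K^{2-\alpha}}$$
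is decreasing, so $\psi_{r+1}\ge R_{r+1}\psi_r$. Therefore
$$\beta\psi_{r+1}z_{r+1}\ge\psi_r(z_r-\mu_r)\ge\beta\psi_r(z_r-\mu_r).$$
Using (20) and $\mu_{r-1}=0$,
$$m_r>\beta R_rm_r+\beta\psi_rz_r+(1-\beta\psi_r)\mu_r\ge m_{r-1}.$$
This contradicts $c_{r-1}\le c_r$ and proves (21).

The conclusion of (21) implies
$$K_{r+1}-K_{r+2}\ge f(K_r)-f(K_{r+1}).$$
So (21) applies inductively up to the first $t\ge1$ with $a_{t+1}=0$, and any strict fall in capital is followed by further strict falls. Since $K_{t+1}=\kappa_{t+1}\le K_g<K_1$, a strict fall has occurred. Hence $K_{t+2}<K_{t+1}$. But
$$K_{t+2}\ge\kappa_{t+2}=\Gamma(K_{t+1})\ge K_{t+1},$$
a contradiction.

Thus $K_t\le K_g$ throughout, and $\kappa_t$ is nondecreasing. As $t\to-\infty$ it has a positive limit, so $R_t\to1$ and $K_t\to K_g$. Since $\kappa_t=K_t$ regularly, that limit is $K_g$. Hence $\kappa_t\equiv K_t\equiv K_g$, $c_t\equiv w_g$ and $\psi_t\equiv\chi$.

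By (20), the bounded sequence $\lambda_t=m_t-z_t$ solves
$$\lambda_t=\beta(1-\chi)\lambda_{t+1}+\beta\chi u'(w_g),$$
so it is constant. Then $z_t$ is constant, and $\mu_0=(1-\beta)z_0>0$. This contradicts $\mu_0=0$ and proves the claim.

### E.3 Conclusion

Fix a small $\sigma>0$ and an optimum. At late dates all workers save nothing, and almost every household becomes a worker. This proves part 2.

Consumption is bounded and equals $w_te_t$ outside a set of vanishing mass. Hence $\bar c_t-w_t\to0$ and
$$K_{t+1}=\Gamma(K_t)+o(1).$$
It follows that $\limsup K_t\le\Gamma(\limsup K_t)$ and $\liminf K_t\ge\Gamma(\liminf K_t)$. As $\liminf K_t>0$, this proves part 1.

Since $z_t\le\omega(a_t)$ and $P(a_t>0)\to0$, we have $E[z_ta_t]\to0$. Equation (18) and the definition of $\lambda_t$ now give
$$\lambda_t=\beta(1-\chi)\lambda_{t+1}+\beta\chi w_g^{-\gamma}Ee_t^{1-\gamma}+o(1).$$
The bounded sequence $\lambda_t$ therefore converges to $\hat c^{-\gamma}$. Part 3 follows from $0\le\lambda_t^{-1/\gamma}-c_t\le Bz_t$. ∎

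## Appendix F. Proof of Proposition 5

Suppose that $K_t\to K_g$ and $P(a_t>0)\to0$. By Proposition 1, $x_t=R_tE[m_ta_t]$ is nonnegative and bounded.

The quantity $m_t(c_t-w_te_t)$ is positive only if $a_t>0$, and it is then at most $(w_te_t)^{1-\gamma}$. Hence $E[m_ta_{t+1}]\ge x_t-o(1)$, and (8) gives
$$\beta x_{t+1}+\beta\Delta_{t+1}K_{t+1}\ge x_t-o(1).$$
If $\limsup\Delta_t<0$, this would force $x_t\to\infty$. So $\limsup\Delta_t\ge0$.

For large $t$, a positive mass of households has $\xi_t=i$ and $a_t=a_{t+1}=0$. These households consume $w_te_t$ today and at most $w_{t+1}e_{t+1}$ tomorrow. By (2),
$$u'(w_te_t)\ge\beta R_{t+1}E[u'(w_{t+1}e_{t+1})\mid\xi_t=i]+\beta\Delta_{t+1}.$$
Taking limits along a subsequence on which $\Delta_{t+1}$ approaches its upper limit gives $\beta E[(e_{t+1}/e_t)^{-\gamma}\mid\xi_t=i]\le1$. This contradicts the hypothesis. ∎
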